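# Short proofs of Halevi's theorems on semigroups in stable structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group definable in a stable structure $M$. Halevi proved that the local type semigroups $S_{G,\Delta}(M)$ are intersections of definable semigroups, and that $S_G(M)$ is an inverse limit of definable semigroups. We give a short proof from the definition of stability. After a small enlargement of the family of $\Delta$-instances, the $k$-consistent types themselves form a definable monoid under the usual product. We also give a short proof, with an explicit exponent, of Halevi's theorem that ∞-definable semigroups in stable structures are strongly π-regular.

## 1. Introduction

Let $G$ be a group definable in a stable structure $M$. The set $S_G(M)$ of complete types over $M$ concentrated on $G$ is a semigroup under $p\cdot q=\operatorname{tp}(ab/M)$, where $a\models p$ and $b\models q$ are independent over $M$.

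A family of subsets of $G$ is *invariant* if it is closed under left and right translation. A finite set $\Delta$ of formulas is *invariant* if the subsets of $G$ defined by its instances form an invariant family. The set $S_{G,\Delta}(M)$ of $\Delta$-types on $G$ is then a quotient semigroup of $S_G(M)$.

Newelski [N] showed that $S_{G,\Delta}(M)$ is an ∞-definable semigroup in $M^{eq}$. He also showed that it is *strongly π-regular*: every element has a power lying in a subgroup. Halevi [H] strengthened both results.

**Theorem 1** ([H, §4.1]). *Let $G$ be a group definable in a stable structure $M$.*

*(a) For every finite invariant $\Delta$, the semigroup $S_{G,\Delta}(M)$ is an intersection of semigroups definable in $M^{eq}$.*

*(b) $S_G(M)$ is an inverse limit of semigroups definable in $M^{eq}$, along definable homomorphisms.*

**Theorem 2** ([H, §3.1]). *Let $S$ be an ∞-definable semigroup in a stable structure. There is $n\ge1$ such that, for every $a\in S$, the power $a^n$ lies in a subgroup of $S$.*

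We reprove both theorems in full. The separate results of [H] on Clifford and inverse monoids are not treated here.

### Previous proofs and what is new

The only earlier proofs I know are those in [H].

Halevi's proof of Theorem 1 starts from Newelski's interpretation and the uniform definability of types by positive Boolean combinations. It extends the product to a partial operation on codes of possibly inconsistent types. Compactness makes this operation defined and associative on the set $Z^k$ of $k$-consistent codes. This set is shown to be preserved by left multiplication by consistent types, and the definable semigroup is the stabilizer $\{c\in Z^k:cZ^k\subseteq Z^k\}$. Compatibility as $\Delta$ varies is a further step.

The new idea here is to apply the $k$-consistency construction to the *sets* as well as to the types. The $k$-consistent types are then closed under the ordinary product formula. No partial operation, compactness argument for associativity, or stabilizer is needed, and the maps in the inverse system are plain restrictions. The proof rests on two elementary lemmas, and it reproves Newelski's interpretation along the way.

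Halevi's proof of Theorem 2 first reduces to semigroups defined by countably many formulas. That reduction uses the theorems of [Hr] that, in a stable structure, ∞-definable cancellative semigroups are groups and ∞-definable groups lie in definable groups. The proof then reduces to the commutative case, builds idempotents in a tower of definable approximations to $S$, and shows that they stabilize. Our proof uses neither reduction, no group theorem and no tower. It applies the definition of stability twice, and it gives an explicit $n$.

**Borrowed ideas.** Approximation by $k$-consistent types is Halevi's idea, and step (ii) of Lemma 4 adapts his computation. Gavrylkiv [Ga] observed, in a similar vein, that the $k$-linked upward closed families of subsets of a semigroup form a semigroup. The families $\mathcal A^{[k]}$ below appear in learning theory [CF, §2.2]. Lemma 3 is a finite form of the classical argument for definability of types, in the style of Erdős and Makkai [EM]. The proof of Theorem 2 is modelled on Fitting's lemma and ends with a standard computation going back to Green [Gr]. All these steps are proved below.

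### Conventions

A *ladder of length $n$* for a formula $\theta(x;y)$ is a sequence $(a_i,b_i)_{1\le i\le n}$ such that $\theta(a_i;b_j)$ holds exactly when $i\le j$. Stability means that each formula has ladders of bounded length. As usual, this passes to $M^{eq}$.

"Definable" means definable with parameters in $M^{eq}$. A *definable family* of subsets of a definable set is the set of fibres of a definable relation. Identifying its members with their canonical parameters, we regard such a family as a definable set, with a definable membership relation. A finite union of definable families is a definable family.

We write $G$ for $G(M)$ and regard types as ultrafilters of definable subsets of $G$. In these terms the product of types is
$$
U\in p\cdot q\iff d_qU\in p,\qquad\text{where}\quad d_qU=\{g\in G:g^{-1}U\in q\}.\tag{1}
$$
This is the usual restatement of the definition, also used in [N] and [H]. Indeed, independence says that $\operatorname{tp}(b/Ma)$ has the same defining scheme as $q$, so $ab\in U$ if and only if $a\in d_qU$.

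## 2. Proof of Theorem 1

Let $\mathcal A$ be a family of subsets of a set $X$, and let $k\ge1$. Write $\mathcal A^{[k]}$ for the family of all $P\subseteq X$ that agree, on any $k$ points, with some member of $\mathcal A$:
$$
\forall x_1,\dots,x_k\in X\ \ \exists A\in\mathcal A\ \ \bigwedge_{i\le k}\,(x_i\in P\leftrightarrow x_i\in A).\tag{2}
$$
Directly from the definition, $\mathcal A\subseteq\mathcal A^{[k+1]}\subseteq\mathcal A^{[k]}$ and $(\mathcal A^{[k]})^{[k]}=\mathcal A^{[k]}$.

**Lemma 3.** *Let $\mathcal A$ be a definable family of subsets of a definable set $X$. For all large $k$, the family $\mathcal A^{[k]}$ is definable, and each of its members is a Boolean combination of fewer than $k$ members of $\mathcal A$.*

*Proof.* Let $\theta(x,y;A)$ be the formula $x\in A\wedge y\notin A$, with $A$ ranging over $\mathcal A$. Choose $n$ such that $\theta$ has no ladder of length $n$, and let $k\ge2n$.

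Suppose that $P\in\mathcal A^{[k]}$ is not a Boolean combination of fewer than $n$ members of $\mathcal A$. We choose $x_j,y_j,A_j$ for $j=1,\dots,n$ in turn. Since $P$ is not a Boolean combination of $A_1,\dots,A_{j-1}$, there are $x_j\in P$ and $y_j\in X\setminus P$ that none of these sets separates. Since $2j\le k$, some $A_j\in\mathcal A$ agrees with $P$ on $x_1,y_1,\dots,x_j,y_j$. Then $\theta(x_i,y_i;A_j)$ holds exactly when $i\le j$, a contradiction.

So $\mathcal A^{[k]}$ lies in the definable family of Boolean combinations of fewer than $n$ members of $\mathcal A$. It is cut out of that family by the first-order condition (2). ∎

Now let $Y$ be a family of subsets of $G$. For $a\in G$ put $\hat a=\{U\in Y:a\in U\}$. The set of *$k$-consistent types* on $Y$ is
$$
S^k(Y)=\{\hat a:a\in G\}^{[k]}.
$$
Thus $p\subseteq Y$ belongs to $S^k(Y)$ when, for any $U_1,\dots,U_k\in Y$, some $a\in G$ *realizes $p$ on* these sets, meaning that $a\in U_i\iff U_i\in p$ for each $i$.

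The next lemma holds for any abstract group.

**Lemma 4.** *Suppose that $Y$ is invariant and $Y^{[k]}=Y$. Then $d_q$ maps $Y$ into $Y$ for every $q\in S^k(Y)$, and formula (1), with $U$ ranging over $Y$, makes $S^k(Y)$ a monoid.*

*Proof.* Let $p,q,r\in S^k(Y)$ and $U\in Y$.

(i) *$d_qU\in Y$.* Given $g_1,\dots,g_k\in G$, let $b$ realize $q$ on the sets $g_i^{-1}U$. Then $g_i\in d_qU\iff g_ib\in U$, so $d_qU$ agrees on these points with $Ub^{-1}\in Y$. Hence $d_qU\in Y^{[k]}=Y$.

(ii) *$p\cdot q\in S^k(Y)$.* Given $U_1,\dots,U_k\in Y$, let $a$ realize $p$ on the sets $d_qU_i$, which lie in $Y$ by (i). Then let $b$ realize $q$ on the sets $a^{-1}U_i$. We get
$$
U_i\in p\cdot q\iff a\in d_qU_i\iff a^{-1}U_i\in q\iff ab\in U_i.
$$

(iii) *The monoid laws.* By definition $d_r(g^{-1}U)=g^{-1}d_rU$. Therefore
$$
d_{q\cdot r}U=\{g:g^{-1}d_rU\in q\}=d_qd_rU.
$$
So $U\in p\cdot(q\cdot r)$ and $U\in(p\cdot q)\cdot r$ are both equivalent to $d_qd_rU\in p$. The identity is $\hat1$, because $d_{\hat1}U=U$ and $1\in d_qU\iff U\in q$. ∎

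*Proof of Theorem 1.* Call $(Y,k)$ *admissible* if $Y$ is invariant, $Y^{[k]}=Y$, and both $Y$ and $S^k(Y)$ are definable families. In that case $S^k(Y)$ is a definable monoid, by Lemma 4 and because (1) is a first-order definition.

The restriction map $p\mapsto p\cap Y$ is a homomorphism $S_G(M)\to S^k(Y)$, because
$$
d_qU=d_{q\cap Y}U\in Y\qquad\text{for all }U\in Y.
$$
For the same reason, restriction is a definable homomorphism $S^{k'}(Y')\to S^k(Y)$ whenever $(Y',k')$ is also admissible, $Y\subseteq Y'$ and $k\le k'$.

There are enough admissible pairs:

> $(*)$ Every invariant definable family $\mathcal F$ is contained in a family $Y$ of Boolean combinations of members of $\mathcal F$ such that $(Y,k)$ is admissible for all large $k$.

Indeed, take $Y=\mathcal F^{[m]}$ with $m$ large enough for Lemma 3. Translations permute $G$ and preserve $\mathcal F$, so they preserve $Y$. For $k\ge m$ we have $Y\subseteq Y^{[k]}\subseteq Y^{[m]}=Y$. Finally, $S^k(Y)$ is definable for all large $k$, by Lemma 3 applied to the definable family $\{\hat a:a\in G\}$ of subsets of $Y$.

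(a) Apply $(*)$ to the family $\mathcal F$ of subsets of $G$ defined by instances of $\Delta$. Since $Y$ and $\mathcal F$ generate the same Boolean algebra, two complete types have the same restriction to $Y$ exactly when they have the same $\Delta$-type. A subset of $Y$ is the restriction of a complete type exactly when it is $k$-consistent for every $k$. So, for large $k_0$, restriction identifies the semigroup $S_{G,\Delta}(M)$ with
$$
\bigcap_{k\ge k_0}S^k(Y),
$$
the intersection of a decreasing chain of definable monoids.

(b) Order the admissible pairs componentwise. They form a directed set, by $(*)$ applied to the union of two families. Any definable sets $U_1,\dots,U_l\subseteq G$ belong to $Y$ for some admissible $(Y,k)$ with $k\ge l$, by $(*)$ applied to the family of translates $gU_ih$.

An element of $\varprojlim S^k(Y)$ is therefore the system of restrictions of a unique collection $p$ of definable subsets of $G$, and $p$ is realized on every finite list of definable subsets of $G$. Such collections are exactly the complete types. Hence restriction gives an isomorphism
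$$
S_G(M)\cong\varprojlim_{(Y,k)}S^k(Y).\qquad∎
$$

**Remark (uniformity).** No saturation of $M$ was used. Ladder bounds are preserved in elementary extensions, so the formulas obtained in (a) define the corresponding monoids in every $N\succ M$. Their intersection there is $S_{G,\Delta}(N)$.

**Remark (the usual coding).** In [N] and [H], a $\Delta$-type is coded by the canonical parameters of its $\Delta$-definitions, that is, by the code of $p\cap\mathcal F$. Part (a) holds for that coding too, because the definable map $p\mapsto p\cap\mathcal F$ is injective on $S^k(Y)$ for $k\ge m$. To see this, write $U\in Y$ as a Boolean combination of fewer than $m$ members of $\mathcal F$. Realizing $p$ on these members together with $U$ shows that $p\cap\mathcal F$ decides whether $U\in p$. The map therefore transports our chain of definable monoids to the usual sort of codes.

## 3. Proof of Theorem 2

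As usual for ∞-definable sets, we work in a sufficiently saturated model. The set $S$ is the intersection of a small family of definable sets, and its multiplication is the restriction of a definable function. Extend this function to a total definable binary operation on the ambient sort. The extension need not be associative.

We show that **any $n$ for which neither $xy=xz$ nor $yx=zx$, as a formula in $(x;y,z)$, has a ladder of length $n$** satisfies the theorem. Fix such an $n$, let $a\in S$, and put $b=a^n$.

Let $X$ be a finite intersection of the sets defining $S$. By compactness, after shrinking $X$ we may assume that $(xy)z=x(yz)$ for all $x,y,z\in X$.

The formula $\exists v\in X\,(y=xv)$ holds for $x=b^{3i}$ and $y=b^{3j+1}$ whenever $1\le i\le j$. By stability it also holds for some $i>j\ge1$. Since then $3i-(3j+1)\ge2$, there are $v\in X$ and $t\ge2n$ such that
$$
a^m=a^{m+t}v\tag{3}
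$$
for some $m\ge1$.

Keep $t$ and $v$ fixed, and let $r$ be the least such $m$. Multiplying on the left by $a$ shows that (3) holds exactly for $m\ge r$. Hence, for $1\le i,j<r$,
$$
a^{r-i}\,a^j=a^{r-i}\,(a^{j+t}v)\iff i\le j.
$$
This is a ladder of length $r-1$ for $xy=xz$, so $r\le n$. Thus (3) holds for $m=n$. That is,
$$
b=(b^2u)v\qquad\text{with } u=a^{t-n}\in S\text{ and }v\in X.
$$

Since $X$ can be taken arbitrarily small, saturation gives a solution of $b=(b^2u)v$ with both $u,v\in S$. So $b=b^2s$ for some $s\in S$. The same argument for the opposite multiplication gives $b=s'b^2$ for some $s'\in S$.

Put $e=bs=s'b^2s=s'b$. Then $be=eb=b$ and $e^2=s'be=e$. So $b$ lies in the monoid $eSe$, whose identity is $e$. In this monoid $b$ has right inverse $ese$ and left inverse $es'e$. Hence $a^n=b$ lies in the group of units of $eSe$. ∎
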